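\documentclass[11pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bx}{\mathbf x}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\renewcommand*{\thetheorem}{\Alph{theorem}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{fact}[prop]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rema}[prop]{Remark}

\title{Milnor's swallows in H\'enon-like families: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Berger showed that every wide, strongly dissipative $C^{d,r}$-H\'enon-like family has an iterate which, after changes of coordinates and of parameters, is close to $(x,y)\mapsto((x^2+c_0)^2+c_1,0)$. We give a short and self-contained proof, in which the change of parameters is affine and the condition $d\le r-3$ is not needed.

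The tools are a contraction on a space of finite sequences, the Poincar\'e--Miranda theorem and Taylor's formula.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

A swallow appears around a parameter at which a long periodic orbit passes twice through the fold of a H\'enon-like map. To prove this, one has to find such a parameter and then to rescale the return map.

Berger \cite{Ber18} does both with puzzle pieces and their affine-like representations, which go back to Shilnikov \cite{Sh67} and Palis--Yoccoz \cite{PY01}. He establishes distortion bounds of all orders for products of pieces and deduces a multi-renormalization theorem. To apply it, he uses results of Ma\~n\'e, Sternberg and Yoccoz on one-dimensional maps.

We keep his region of parameters and his way of producing two tangencies at once, but we need none of this theory, thanks to three observations. First, every orbit segment we use is the fixed point of one explicit contraction (\S\ref{s:words}). Second, the limit map is of rank one, so that plain bounds on the higher derivatives suffice for the rescaling, and only one first derivative has to be estimated from both sides (\S\ref{s:ren}). Third, both the existence of the two tangencies and their independence follow from signs (\S\ref{s:proof}). No invariant manifold and no normal form at a saddle is used.

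\section{Statement of Theorem \ref{A}}

\subsection{Topologies}
Let $0\le d\le r\le\infty$. We call a family of maps $(g_p)_p$ \emph{of class $C^{d,r}$} when the derivatives $\partial_p^kD^jg_p$ with $k\le d$ and $j+k\le r$ exist and are jointly continuous. Convergence and boundedness in $C^{d,r}$ refer to the uniform norm of each of them. For finite $r$, the $C^{d,r}$-norm is the largest of these norms. For $r=\infty$, smallness is measured by $\sum_s\min(2^{-s},\|\cdot\|_{C^{\min(d,s),s}})$. Composition and the implicit function theorem preserve this class, as they never raise the number of derivatives in $p$.

\subsection{H\'enon-like families}
The following notions are those of \cite{Ber18}.

\begin{defi}
Let $I,J$ be non-trivial segments. A family of planar maps
\[
f_p(x,y)=\big(x^2+a-by+\zeta_p(x,by),\ x+\xi_p(x,by)\big),\qquad p=(a,b)\in I\times J,
\]
is \emph{$\delta$-$C^{d,r}$-H\'enon-like} when $(\zeta_p)_p$ and $(\xi_p)_p$ are $\delta$-small in $C^{d,r}$. It is \emph{$L$-wide} when $I\supset[-2,1/4]$ and $\max_J|b|\ge L\min_J|b|$.
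\end{defi}

\subsection{Swallows in the parameter space}
Milnor \cite{Mil92} noticed that the bifurcation diagram of a composition of two quadratic maps, which he called a swallow, seems to occur in the parameter plane of the H\'enon family. The first main result of \cite{Ber18} confirms this. We prove it in the following form.

\begin{theorem}[after Berger]\label{A}
There are absolute constants $L,\delta,\hat b>0$ with the following property. Let $(f_p)_{I\times J}$ be an $L$-wide, $\delta$-$C^{1,2}$-H\'enon-like family with $J\subset[-\hat b,\hat b]$, and suppose that it is of class $C^{d,r}$, where $0\le d\le r\le\infty$. Then for all $R,\delta^*>0$ one can find $N\ge1$ and:
\begin{itemize}
\item an affine embedding $P$ of $[-R,R]^2$ into the interior of $I\times J$,
\item a $C^{d,r}$-family $(\phi_c)_{c\in[-R,R]^2}$ of embeddings into $\R^2$ of a square containing $[-R,R]^2$,
\end{itemize}
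such that the maps $S_c:=\phi_c^{-1}\circ f^N_{P(c)}\circ\phi_c$ are defined on $[-R,R]^2$ and form a family which is $\delta^*$-close in $C^{d,r}$ to
\[
(X,Y)\mapsto\big((X^2+c_0)^2+c_1,\ 0\big),\qquad c=(c_0,c_1)\in[-R,R]^2 .
\]
\end{theorem}

In the terminology of \cite{Ber18}, the family $(S_c)_c$ is $R$-wide and $\delta^*$-$C^{d,r}$-swallow-like.

\begin{rema}
For $1\le d\le r-3$, a $\delta$-$C^{d,r}$-H\'enon-like family is $\delta$-$C^{1,2}$-H\'enon-like, so we recover \cite[Thm.~A]{Ber18}. That statement also allows $d=0$, but its proof \cite[\S4.3]{Ber18} differentiates in $a$ and $b$, and so presupposes a bound on one derivative in the parameter. We have made this assumption explicit, and under it the case $d=0$ is included. We prove nothing about families which are merely continuous in $p$. The other results of \cite{Ber18}, such as the existence of twin babies, are not considered here.
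\end{rema}

\begin{rema}
In the proof of \cite{Ber18} the period $N$ is determined by $\max_J|b|$, which is taken small in terms of $R$. Here $N$ tends to infinity within one fixed family. This is why our constants do not depend on $R$, $\delta^*$, $d$ or $r$.
\end{rema}

\subsection{Conventions}
From now on $(f_p)_p$ is as in Theorem \ref{A}, and
\[
a\in I_0:=[-1.9,-1.89],\qquad \eta:=\delta+\hat b .
\]
We take $\eta$ smaller than an absolute constant. Except in the proof of Theorem \ref{B}, the constants in $O(\cdot)$ are absolute. We write $s\asymp t$ when $s,t>0$, $s=O(t)$ and $t=O(s)$. As in \cite[\S1.2]{Ber18}, we first remove $\xi_p$.

\begin{fact}
We may assume that on $[-2,2]^2$ we have $f_p(x,y)=(g_p(x,y),x)$, where
\begin{equation}\label{g}
\|g_p(x,y)-(x^2+a-by)\|_{C^{1,2}}=O(\delta)\quad\text{and}\quad \det Df_p=-\partial_yg_p=b\,(1+O(\delta)).
\end{equation}
\end{fact}

\begin{proof}
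Conjugate $f_p$ by the diffeomorphism $\Theta_p(x,y)=(x+\xi_p(x,by),y)$. The second component becomes $x$. The family $(\Theta_p)_p$ is of class $C^{d,r}$, so it can be absorbed in $\phi_c$. On bounded sets it is $O(\delta)$-close to the identity in $C^{1,2}$, which gives the first estimate. The second one holds for the original map by direct computation, and it persists since $\det D\Theta_p=1+O(\delta)$.
\end{proof}

\section{Words and cross maps}\label{s:words}

\subsection{Six intervals}
Put $Z=[-0.03,0.03]$ and $W=[-1.39,0.03]$. A \emph{letter} is one of the six intervals $K$ in the table below. Each has a sign, and a \emph{target} $K'$.
\[
\begin{array}{l|c|c}
\text{letter }K&\ \bigcap_{a\in I_0}\{x^2+a:x\in K\}\ &\text{target }K'\\ \hline
E_\pm=\pm[0.7,\,1.39]&[-1.4,\ 0.0321]&W\\
F_\pm=\pm[1.6,\,1.82]&[0.67,\ 1.4124]&E_+\\
G=[-0.6,\,-0.25]&[-1.8275,\ -1.54]&F_-\\
H=[-2,\,-1.8]&[1.35,\ 2.1]&F_+
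\end{array}
\]
Each target lies in the interior of the interval in the middle column. So by \eqref{g}, for $|y|\le2$ and $z\in K'$, the equation $g_p(x,y)=z$ has a unique solution $x=\psi_K(y,z,p)$ in $K$. The function $\psi_K$ is of class $C^{d,r}$, its $C^{1,2}$-norm is $O(1)$, and
\begin{equation}\label{psi}
|\partial_z\psi_K|\le\frac1{2\min_K|x|}+O(\eta),\qquad \partial_y\psi_K=O(|b|),\qquad\partial_y^2\psi_K=O(\eta).
\end{equation}

\begin{defi}
A \emph{word} $w=w_1\cdots w_n$ consists of $HF_+E_+$ followed by blocks equal to $E_-$ or to $GF_-E_+$, the latter being used at most twice.
\end{defi}

As $W\supset E_-\cup G$, a word satisfies $w_{j+1}\subset w_j'$ for $j<n$, and $w_n'=W\supset Z$. At most nine of its letters differ from $E_-$.

\subsection{The cross map of a word}
Solving the H\'enon recurrence by a contraction on sequences is a standard method, see Sterling--Meiss \cite{SM98}. Uniform smoothness is obtained from the supremum norm, as in \cite[\S2.4]{Ber18}.

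\begin{prop}\label{cross}
For every word $w$ of length $n$ and every $(u,v,p)\in Z\times W\times(I_0\times J)$, there is a unique sequence $(x_j)_{0\le j\le n+1}$ such that
\begin{equation}\label{orbit}
x_0=u,\quad x_{n+1}=v,\qquad x_j\in w_j\quad\text{and}\quad x_{j+1}=g_p(x_j,x_{j-1})\quad\text{for }1\le j\le n .
\end{equation}
The functions $x_j(u,v,p)$ have $C^{1,2}$-norm $O(1)$. As $w$ and $j$ vary, they stay bounded in $C^{d,r}$, and the derivatives entering their $C^{1,2}$-norm are equicontinuous.
\end{prop}

\begin{proof}
Condition \eqref{orbit} says that $\bx=(x_1,\dots,x_n)$ is fixed by the self-map $T$ of $\prod_jw_j$ given by
\[
T(\bx)_j=\psi_{w_j}(x_{j-1},x_{j+1},p).
\]
Use the norm $\max_j\omega_j|x_j|$, where $\omega_j=2.5$ if $w_j=F_-$ and $\omega_j=1$ otherwise (with $\omega_{n+1}=1$). By \eqref{psi}, the Lipschitz constant of $T$ is at most $O(\eta)$ plus the largest of the numbers $\omega_j/(2\omega_{j+1}\min_{w_j}|x|)$. For $w_j=E_\pm,F_+,F_-,G,H$, these are
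\[
1/1.4,\qquad 1/3.2,\qquad 2.5/3.2,\qquad 1/1.25,\qquad 1/3.6 .
\]
So $T$ is a $0.9$-contraction. Its fixed point is as smooth as $T$, by the implicit function theorem.

Differentiate $\bx=T(\bx)$ repeatedly in $(u,v,p)$. Each derivative of $\bx$ is obtained by applying $(\mathrm{id}-\partial_\bx T)^{-1}$, of norm at most $10$, to a universal polynomial in derivatives of $T$ and lower derivatives of $\bx$. Each component of $T$ is one of the six functions $\psi_K$ and involves only two of the $x_j$. Hence the derivatives of $T$, as multilinear maps for our norm, have bounds and moduli of continuity independent of $w$. By induction on the order, so do those of $\bx$. The bounds are absolute for the $C^{1,2}$-norm.
\end{proof}

\begin{defi}
The \emph{cross map} of $w$ is the pair of functions $A:=x_1$ and $B:=x_n$ of $(u,v,p)$.
\end{defi}

We often omit $p$, and write $\partial_1,\partial_2$ for the derivatives in $u,v$. By \eqref{orbit},
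\begin{equation}\label{AB}
f_p^n\big(A(u,v),u\big)=\big(v,B(u,v)\big).
\end{equation}

\subsection{Bounds on cross maps}
Let $\alpha_p$ be the fixed point of the contraction $x\mapsto\psi_{E_-}(x,x,p)$ of $E_-$. Then $\alpha_p=\alpha(a)+O(\eta)$, where $\alpha(a)=(1-\sqrt{1-4a})/2$. The point $(\alpha_p,\alpha_p)$ is fixed by $f_p$. Its unstable eigenvalue $\lambda_p=2\alpha_p+O(\eta)$ satisfies
\begin{equation}\label{lambda}
\lambda_p=\partial_xg_p(\alpha_p,\alpha_p)+\frac{\partial_yg_p(\alpha_p,\alpha_p)}{\lambda_p},\qquad 1.3\le|\lambda_p|\le3,\qquad\partial_p\lambda_p=O(1).
\end{equation}

\begin{prop}\label{bounds}
There is an absolute constant $m_0$ such that the cross map of every word $w$ of length $n$ has the following properties.
\begin{enumerate}
\item[(a)] $\partial_1A=O(|b|)$ and $\partial_1^2A=O(\eta)$.
\item[(b)] $|\partial_2A|\asymp|\lambda_p|^{-n}$, and the sign of $\partial_2A$ is the product of the signs of the letters.
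\item[(c)] If $b\ne0$, then $0<|\partial_1B|\le|2b|^n\,|\partial_2A|$.
\item[(d)] If $w$ begins with $HF_+E_+E_-^{m_0}$, then $A\in[-1.896,-1.891]$ and $|\partial_aA|,|\partial_bA|\le0.9$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) By \eqref{psi}, $\partial_uT=O(|b|)$ and $\partial_u^2T=O(\eta)$. Differentiating $\bx=T(\bx)$ once gives $\partial_u\bx=O(|b|)$. Differentiating again gives $\partial_u^2\bx=O(\|\partial_u^2T\|+\|\partial_u\bx\|)=O(\eta)$.

(b) Put $e_j=|x_j-\alpha_p|\le4$. When $w_j=E_-$, the bounds \eqref{psi} give
\begin{equation}\label{e}
e_j\le0.8\,e_{j+1}+O(\eta)\,e_{j-1}.
\end{equation}
There are at most eleven other indices in $\{0,\dots,n+1\}$. Summing, we get $\sum e_j\le0.9\sum e_j+44$, so $\sum e_j=O(1)$.

The numbers $t_j=\partial_vx_j$ satisfy $t_0=0$, $t_{n+1}=1$ and $t_{j+1}=\partial_xg_p\cdot t_j+\partial_yg_p\cdot t_{j-1}$, where the derivatives of $g_p$ are taken at $(x_j,x_{j-1})$. In particular $t_1\neq0$. The ratios $\rho_j=t_{j+1}/t_j$ obey
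\[
\rho_1=\partial_xg_p(x_1,x_0),\qquad\rho_j=\partial_xg_p(x_j,x_{j-1})+\frac{\partial_yg_p(x_j,x_{j-1})}{\rho_{j-1}}\quad(2\le j\le n).
\]
By induction they are well defined and $\rho_j=2x_j+O(\eta)$. Thus $\rho_j$ has the sign of $w_j$, and $|\rho_j|\ge1/3$. Subtracting the equation in \eqref{lambda} yields
\[
|\rho_j-\lambda_p|\le O(e_j+e_{j-1})+\tfrac12|\rho_{j-1}-\lambda_p| .
\]
Summing again, we get $\sum|\rho_j-\lambda_p|=O(1)$, hence $\sum\log|\rho_j/\lambda_p|=O(1)$. This proves (b), because $1/\partial_2A=\rho_1\cdots\rho_n$.

(c) Taking Jacobian determinants in \eqref{AB} gives $\partial_1B=\partial_2A\cdot\det Df_p^n$. Now use \eqref{g}.

(d) Put $\theta=\eta+0.8^{m_0}$, which is as small as we wish. By \eqref{e}, $x_4=\alpha(a)+O(\theta)$. So $x_3=-\alpha(a)+O(\theta)$ and
\[
A=-\sqrt{-a+\sqrt{-a-\alpha(a)}}+O(\theta).
\]
On $I_0$ the main term increases from $-1.8955\ldots$ to $-1.8918\ldots$, which gives the first claim.

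Let a dot denote $\partial_a$ or $\partial_b$. As $\dot x_j=O(1)$, differentiating \eqref{orbit} gives
\[
2|x_j|\,|\dot x_j|\le|\dot x_{j+1}|+\max(1,|x_{j-1}|)+O(\eta).
\]
For $3\le j\le m_0+3$ this implies $|\dot x_j|\le(|\dot x_{j+1}|+2)/1.4+O(\eta)$. The contraction $t\mapsto(t+2)/1.4$ fixes $5$, so $|\dot x_3|\le5+O(\theta)$. Then $|\dot x_2|\le7/3.2+O(\theta)\le2.2$, and $|\dot x_1|\le3.2/3.6+O(\eta)\le0.9$.
\end{proof}

\section{Renormalization Theorem \ref{B}}\label{s:ren}

Let $w^0,w^1$ be two words of the same length $n$, with cross maps $(A_i,B_i)$, $i\in\Z/2\Z$. For $(u,x,v)\in Z^3$ put
\[
\Gamma_i(u,x,v,p):=g_p\big(x,B_{i+1}(u,x,p)\big)-A_i(x,v,p).
\]
This function vanishes when an orbit goes from $u$ to $x$ along $w^{i+1}$ and continues from $x$ to $v$ along $w^i$. Indeed, by \eqref{AB},
\begin{equation}\label{return}
\Gamma_i(u,x,v,p)=0\quad\Longrightarrow\quad f_p^{n+1}\big(x,B_{i+1}(u,x)\big)=\big(v,B_i(x,v)\big).
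\end{equation}
By \eqref{g} and Propositions \ref{cross} and \ref{bounds}(a),
\begin{equation}\label{convex}
\partial_x\Gamma_i=2x+O(\eta)\quad\text{and}\quad\partial_x^2\Gamma_i=2+O(\eta).
\end{equation}

Suppose that for each large $n$ we are given two such words, two points $o_0,o_1\in Z$ and a parameter $\hat p$. Put $z_i=(o_{i+1},o_i,o_{i+1},\hat p)$, and consider the following conditions:
\begin{enumerate}
\item[$(i)$] $\Gamma_i(z_i)=\partial_x\Gamma_i(z_i)=0$ for $i=0,1$.
\item[$(ii)$] The matrix with rows $\partial_p\Gamma_0(z_0)$, $\partial_p\Gamma_1(z_1)$ has determinant bounded away from $0$ as $n\to\infty$.
\item[$(iii)$] The parameter $\hat p$ stays in a compact subset of the interior of $I_0\times(J\setminus\{0\})$.
\end{enumerate}

\begin{theorem}\label{B}
Under $(i)$, $(ii)$ and $(iii)$, for all $R,\delta^*>0$, the conclusion of Theorem \ref{A} holds with $N=2n+2$ as soon as $n$ is large enough.
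\end{theorem}

\begin{rema}
Rescaling near a tangency goes back to \cite{TLY86}. The closest statements are \cite[Thm.~D]{Ber18}, whose scaling factors we use, and a theorem of Gonchenko, Li and Turaev \cite[Thm.~1]{GLT22}. The latter gives the same limit, for $r\ge2$ and with an affine rescaling, in a family assumed to unfold two homoclinic tangencies generically. Its proof relies on normal forms at the saddle. Our chart, which records a point by its present and previous visits to $Z$, is a variant of the one in \cite{CLM05}; compare \cite[\S3.1]{Ber18}.
\end{rema}

\begin{proof}[Proof of Theorem \ref{B}]
Limits are taken as $n\to\infty$, and constants may depend on anything but $n$. Put $\eps=|\lambda_{\hat p}|^{-n}\to0$. By Proposition \ref{bounds}(b,c), on $Z^3\times\{\hat p\}$ we have
\begin{equation}\label{small}
|\partial_v\Gamma_i|\asymp\eps\quad\text{and}\quad\partial_u\Gamma_i=o(\eps).
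\end{equation}
These two functions of $(u,x,v)$ tend uniformly to $0$, and their gradients are equicontinuous by Proposition \ref{cross}. Hence their gradients tend to $0$ too. So the Hessian of $\Gamma_i$ in $(u,x,v)$ at $z_i$ is $2q_i\,dx^2+o(1)$, where $q_i:=\frac12\partial_x^2\Gamma_i(z_i)$ is close to $1$.

Put $\sigma_i=-\partial_v\Gamma_i(z_i)/q_i$, and let $\eps_i$ be the real cube root of $\sigma_i^2\sigma_{i+1}$. Then
\[
\eps_i^2=\sigma_i\,\eps_{i+1}\quad\text{and}\quad|\eps_i|\asymp\eps .
\]
By $(ii)$, the equations $\partial_p\Gamma_i(z_i)\cdot(P(c)-\hat p)=q_i\eps_i^2\,c_i$, for $i=0,1$, define an invertible affine map $P$ with $DP=O(\eps^2)$. Set
\[
\tilde\Gamma_i(U,X,V,c):=\frac1{q_i\eps_i^2}\,\Gamma_i\big(o_{i+1}+\eps_{i+1}U,\ o_i+\eps_iX,\ o_{i+1}+\eps_{i+1}V,\ P(c)\big).
\]
By $(i)$ and \eqref{convex} we have $|o_i|\le0.01$. Together with $(iii)$, this shows that $\tilde\Gamma_i$ is defined on any given compact set once $n$ is large. We claim that
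\begin{equation}\label{limit}
\tilde\Gamma_i\longrightarrow X^2+c_i-V\quad\text{in }C^{1,2}\text{ and in }C^{d,r},\text{ on compact sets.}
\end{equation}
Consider a derivative of $\tilde\Gamma_i$ of order $j$ in $(U,X,V)$ and of order $k$ in $c$.
\begin{itemize}
\item If $j+2k\ge3$, it is $O(\eps^{j+2k-2})$ by Proposition \ref{cross}, so it tends to $0$.
\item If $j+2k=2$, it differs by $o(1)$ from its value at the origin, by equicontinuity. At the origin, the Hessian in $(U,X,V)$ is $2\,dX^2+o(1)$ and $\partial_c\tilde\Gamma_i=dc_i$.
\item The case $j+2k\le1$ follows by integration. Indeed at the origin $\tilde\Gamma_i=\partial_X\tilde\Gamma_i=0$ by $(i)$, $\partial_V\tilde\Gamma_i=-1$ by the choice of the $\eps_i$, and $\partial_U\tilde\Gamma_i\to0$ by \eqref{small}.
\end{itemize}
This proves \eqref{limit}. By the implicit function theorem, the equation $\tilde\Gamma_i=0$ has a solution $V=\cQ_i(U,X,c)$ which tends to $X^2+c_i$ in $C^{d,r}$ on compact sets.

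Now consider the $C^{d,r}$-families of charts
\[
\Phi_{i,c}(X,U):=\big(o_i+\eps_iX,\ B_{i+1}(o_{i+1}+\eps_{i+1}U,\ o_i+\eps_iX,\ P(c))\big).
\]
For large $n$ they embed any given rectangle, since they are triangular and $\partial_1B_{i+1}\ne0$ by Proposition \ref{bounds}(c). In these charts \eqref{return} reads
\[
f_{P(c)}^{n+1}\circ\Phi_{i,c}(X,U)=\Phi_{i+1,c}\big(\cQ_i(U,X,c),X\big).
\]
Fix $\kappa>0$ and put $\phi_c(X,Y)=\Phi_{0,c}(X,Y/\kappa)$. Applying the last identity twice, we get $f_{P(c)}^{2n+2}\circ\phi_c=\phi_c\circ S_c$, where
\[
S_c(X,Y)=\big(\cQ_1(X,X',c),\ \kappa X'\big)\quad\text{with}\quad X'=\cQ_0(Y/\kappa,X,c).
\]
For $(X,Y,c)\in[-R,R]^4$, this family tends in $C^{d,r}$ to $\big((X^2+c_0)^2+c_1,\ \kappa(X^2+c_0)\big)$. In particular its values stay in a fixed square containing $[-R,R]^2$, which we take as the domain of $\phi_c$. It remains to choose $\kappa$ small in terms of $R$ and $\delta^*$, and then $n$ large.
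\end{proof}

\section{Proof of Theorem \ref{A}}\label{s:proof}

We check the conditions of Theorem \ref{B} for the words
\[
w^0=HF_+E_+\,E_-^{\,n-3}\quad\text{and}\quad w^1=HF_+E_+\,E_-^{\,m}\,GF_-E_+\,E_-^{\,n-m-9}\,GF_-E_+ .
\]
The integer $m\ge m_0$ is chosen in \S\ref{s:m}, and it stays bounded as $n\to\infty$. The two words end on opposite sides of $0$, so they give two folds at a distance of order $|b|$. They first differ after $m+3$ letters, so $A_1-A_0$ is of order $|\lambda_p|^{-m}$. We shall make these two distances equal. This balance, and the scale $\beta/\sqrt L$ below, are taken from \cite[\S4.3]{Ber18}.

Put $\beta=\max_J|b|\in(0,\hat b]$. By wideness, $J\supset\tau\cdot[\beta/L,\beta]$ for some sign $\tau$. For $L>4$, the segment $J_1:=\tau\cdot[2\beta/L,\beta/2]$ lies in the interior of $J\setminus\{0\}$. We take $n$ so large that $1.3^{-n}\le\beta$, and we consider the continuous functions
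\[
\mu_i(u,p):=\min_{x\in Z}\Gamma_i(u,x,u,p),\qquad u\in Z .
\]

\subsection{Transversality}\label{s:trans}
For $u,x\in Z$ we have $B_i(u,x)^2=x-a+O(\eta)\ge1.8$. In view of the last letters of the two words,
\begin{equation}\label{sides}
B_0\in[-1.39,-1.3]\quad\text{and}\quad B_1\in[1.3,1.39].
\end{equation}
By \eqref{g}, $\partial_a\Gamma_i=1-\partial_aA_i+O(\eta)$ and $\partial_b\Gamma_i=-B_{i+1}-\partial_bA_i+O(\eta)$. So Proposition \ref{bounds}(d) gives, at every point,
\[
\partial_a\Gamma_0\ge0.05,\qquad\partial_b\Gamma_0\le-0.3,\qquad\partial_a\Gamma_1\ge0.05,\qquad\partial_b\Gamma_1\ge0.3 .
\]
Hence the determinant in $(ii)$ is at least $0.03$, wherever $z_0$ and $z_1$ are.

\subsection{The range of $a$}

\begin{fact}\label{facta}
There is a segment $I_1\subset[-1.899,-1.8901]$ of length $O(\beta)$, independent of $m$, such that for all $u\in Z$ and $b\in J$ we have $\mu_0<0$ at the left end of $I_1$ and $\mu_0>0$ at its right end.
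\end{fact}

\begin{proof}
The function
\[
\nu(a):=\min_{x\in Z}g_{(a,\tau\beta)}(x,0)-A_0\big(0,0,(a,\tau\beta)\big)
\]
does not involve $w^1$, and it equals $a-A_0+O(\delta)$. By \eqref{g} and Proposition \ref{bounds}(d), it vanishes at some $a_1\in[-1.897,-1.8905]$, and its difference quotients are at least $0.05$. The derivatives $\partial_yg_p$, $\partial_1A_0$ and $\partial_2A_0$ are $O(\beta)$, while $\partial_bg_p$ and $\partial_bA_0$ are $O(1)$. Hence $\mu_0(u,(a,b))=\nu(a)+O(\beta)$. Take $I_1=[a_1-C\beta,a_1+C\beta]$ with $C$ a large absolute constant. The inclusion holds when $\hat b$ is small.
\end{proof}

\subsection{The choice of $m$ and $L$}\label{s:m}

\begin{fact}\label{factb}
For suitable absolute constants $L$ and $\hat b$, there is $m\ge m_0$, bounded as $n\to\infty$, with the following property. For all $u,u'\in Z$ and $a\in I_1$, the number $\tau\cdot(\mu_1(u,p)-\mu_0(u',p))$ is negative at $b=2\tau\beta/L$ and positive at $b=\tau\beta/2$.
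\end{fact}

\begin{proof}
Fix $p_1\in I_1\times J_1$. Let $m$ be the least integer with $(-1)^{m+1}=\tau$ and $|\lambda_{p_1}|^{-m}\le\beta/\sqrt L$. By \eqref{lambda}, $m\asymp\log(\sqrt L/\beta)$. So $m$ is bounded in $n$, and if $\hat b$ is small in terms of $L$, then $m\ge m_0$ and $m\beta\le1$. On $I_1\times J_1$ we have $\lambda_p=\lambda_{p_1}+O(\beta)$, and therefore
\[
|\lambda_p|^{-m}\asymp|\lambda_{p_1}|^{-m}\asymp\beta/\sqrt L ,
\]
with constants independent of $L$.

Let $(A,B)$ be the cross map of the common prefix $HF_+E_+E_-^m$ of the two words. The next letter is $G$ in $w^1$ and $E_-$ in $w^0$. So by uniqueness in Proposition \ref{cross}, for each $x\in Z$ there are $y_1\in G$ and $y_0\in E_-$ such that $A_1(x,u)=A(x,y_1)$ and $A_0(x,u')=A(x,y_0)$. Here $[y_0,y_1]\subset W$ and $0.1\le y_1-y_0\le1.14$. The product of the signs of the letters of the prefix is $\tau$. Thus Proposition \ref{bounds}(b) gives
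\[
\tau\cdot\big(A_1(x,u)-A_0(x,u')\big)\asymp\beta/\sqrt L .
\]
On the other hand, \eqref{g} and \eqref{sides} give
\[
2|b|\le\tau\cdot\big(g_p(x,B_0(u,x))-g_p(x,B_1(u',x))\big)\le3|b| .
\]
Subtracting, we find an absolute constant $C'\ge1$ such that for every $x\in Z$,
\[
2|b|-\frac{C'\beta}{\sqrt L}\le\tau\cdot\big(\Gamma_1(u,x,u,p)-\Gamma_0(u',x,u',p)\big)\le3|b|-\frac{\beta}{C'\sqrt L}.
\]
The same bounds then hold for $\tau\cdot(\mu_1(u,p)-\mu_0(u',p))$. With $L=(7C')^2$, the upper bound is negative at $|b|=2\beta/L$ and the lower bound is positive at $|b|=\beta/2$.
\end{proof}

\subsection{Conclusion}
The Poincar\'e--Miranda theorem \cite{Mir40} states that $k$ continuous real functions on a product of $k$ segments have a common zero if, for each $j$, the $j$-th function is negative on one of the two faces where the $j$-th coordinate is extremal and positive on the other.

Apply it to the following functions of $(o_0,o_1,a,b)\in Z\times Z\times I_1\times J_1$:
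\[
\partial_x\Gamma_0(o_1,o_0,o_1,p),\qquad\partial_x\Gamma_1(o_0,o_1,o_0,p),\qquad\mu_0(o_1,p),\qquad\mu_1(o_0,p)-\mu_0(o_1,p).
\]
The sign conditions hold by \eqref{convex} for the first two, and by Facts \ref{facta} and \ref{factb} for the last two. Let $(o_0,o_1,\hat p)$ be a common zero. Then $o_i$ is a critical point of $x\mapsto\Gamma_i(o_{i+1},x,o_{i+1},\hat p)$, which is convex by \eqref{convex}. Hence $\Gamma_i(z_i)=\mu_i(o_{i+1},\hat p)=0$, and $(i)$ holds. Condition $(ii)$ was checked in \S\ref{s:trans}. Condition $(iii)$ holds because $\hat p\in[-1.899,-1.8901]\times J_1$ for every large $n$.

All the requirements on $\delta$, $L$ and $\hat b$ were absolute, so Theorem \ref{B} gives Theorem \ref{A}.\qed

\end{document}
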